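\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\UGW}{\mathrm{UGW}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\veps}{\varepsilon}

\title{A short proof of quantum percolation in nearly regular trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bordenave proved that a Galton-Watson tree, possibly with leaves, has absolutely continuous spectrum with positive probability when its offspring distribution is close to a Dirac mass at $q\geq 2$, and that the spectral density at the root converges to the semicircle density. We give a short and elementary proof, which also yields a rate of convergence. In a suitable bounded M\"obius coordinate, the resolvent recursion is linear up to products of independent variables, so it is enough to compute a mean and a variance. Leaves and finite subtrees need no separate treatment.
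\end{abstract}

\section{Introduction}

Quantum percolation, which goes back to de Gennes, Lafore and Millot \cite{GLM}, asks whether a randomly diluted graph still carries extended states. On a regular tree, Klein \cite{Klein} showed that such states survive a weak random potential. Other proofs were found by Aizenman, Sims and Warzel \cite{ASW}, through a Lyapunov exponent, and by Froese, Hasler and Spitzer \cite{FHS}, through hyperbolic geometry. Short versions of these two arguments have recently appeared in \cite{JLW} and \cite{JL}. For random trees, Keller \cite{Keller} treated nearly regular Galton-Watson trees without leaves. Percolation does create leaves, and with them a dense set of eigenvalues. This case was settled by Bordenave \cite{B} with the Lyapunov exponent method, and revisited by Arras and Bordenave \cite{AB} with the hyperbolic method. Both proofs split the tree into an infinite skeleton and finite pending subtrees, and estimate the resolvents of the two parts separately.

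In this paper, we reprove the main theorem of \cite{B}, together with its unimodular version, by a direct second moment computation. Let $G$ be the resolvent at the root of the random tree and $g$ its value on the $q$-ary tree. We work with the variable
$$
U=\frac{G-g}{G-1/g}.
$$
At any energy inside the spectrum of the $q$-ary tree, $U$ is bounded uniformly over all trees and down to the real axis. An atypical number of offspring therefore costs no more than its probability. If the root has $q$ offspring, then $U=g^2(U_1+\cdots+U_q)$, up to products of factors coming from \emph{distinct} subtrees. By independence, the $L^2$ norm $u$ of $U$ satisfies an inequality of the form $u\leq C(u^2+\sqrt\alpha)$, where $\alpha$ is the probability of not having $q$ offspring. Since $u$ is continuous and small far from the real axis, it stays small.

The rest of this introduction fixes the notation and states the results. Section \ref{sec:proof} contains the proofs and ends with a comparison to earlier arguments.

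\subsection{Spectral measures of rooted trees}

Let $T$ be a locally finite tree with root $o$, and let $(e_x)$ be the canonical basis of $\ell^2(T)$. The adjacency operator acts on finitely supported vectors by $Ae_x=\sum_{y\sim x}e_y$. When it is essentially self-adjoint, we also write $A$ for its closure. The spectral measure at the root is then the probability measure $\mu_T$ determined by
$$
G_T(z)=\langle e_o,(A-z)^{-1}e_o\rangle=\int\frac{d\mu_T(\lambda)}{\lambda-z},\qquad z\in\dC_+=\{z:\Im z>0\}.
$$
We denote by $f$ the density of the absolutely continuous part of $\mu_T$. If $\int f>0$, then $A$ has non-trivial absolutely continuous spectrum. For a random tree, $\bar f$ denotes the density of the absolutely continuous part of $\dE\mu_T$.

\subsection{Extended states in nearly regular trees}

For a probability measure $P$ on $\dZ_+$, let $\GW(P)$ be the law of the Galton-Watson tree with offspring distribution $P$. If $P$ has finite mean, the adjacency operator of this tree is almost surely essentially self-adjoint \cite[Proposition 7]{BLS}. Throughout, $q\geq2$ is a fixed integer and $C$ denotes a positive constant which depends only on $q$ and may change from line to line. As in \cite{B}, we set
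$$
W_p(P,\delta_q)=\sum_{k\geq 0}|k-q|^pP(k),
$$
so that $1-P(q)\leq W_1(P,\delta_q)\leq W_2(P,\delta_q)$. For $P=\delta_q$, the measure $\mu_T$ has the semicircle density
$$
f_q(\lambda)=\frac{\sqrt{(4q-\lambda^2)_+}}{2\pi q}.
$$
The following statement is \cite[Theorem 1]{B}, with a rate added.

\begin{theorem}\label{th:GW}
Let $T$ be a $\GW(P)$ tree, where $P$ has finite mean. Then
\begin{equation}\label{eq:main}
\int\dE|f(\lambda)-f_q(\lambda)|\,d\lambda\leq C\,(1-P(q))^{3/8}.
\end{equation}
In particular, the left-hand side tends to $0$ as $W_1(P,\delta_q)\to0$, and there is $\veps=\veps(q)>0$ such that, whenever $W_1(P,\delta_q)<\veps$, the operator $A$ has non-trivial absolutely continuous spectrum with positive probability.
\end{theorem}

The estimate passes to the expected spectral measure.

\begin{corollary}\label{cor:GW}
In the same setting, $\int|\bar f-f_q|\,d\lambda\leq C(1-P(q))^{3/8}$, and $\int\bar f>0$ if $W_1(P,\delta_q)<\veps$.
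\end{corollary}

Now let $P$ have positive mean and finite second moment. In the unimodular Galton-Watson tree $\UGW(P)$, the root has offspring distribution $P$ and every other vertex has offspring distribution $\widehat P(k)=(k+1)P(k+1)/\sum_\ell\ell P(\ell)$. The choice $P=\delta_{q+1}$ gives the $(q+1)$-regular tree and the Kesten-McKay density, which vanishes outside $[-2\sqrt q,2\sqrt q]$ and is given there by
$$
\check f_q(\lambda)=\frac{q(q+1)}{(q+1)^2-\lambda^2}\,f_q(\lambda).
$$
Our next statement contains \cite[Theorem 3]{B}.

\begin{theorem}\label{th:UGW}
Let $T$ be a $\UGW(P)$ tree, with $P$ as above. Then
$$
\int\dE|f-\check f_q|\,d\lambda+\int|\bar f-\check f_q|\,d\lambda\leq C\,W_1(P,\delta_{q+1})^{3/8}.
$$
In particular, both integrals tend to $0$ as $W_2(P,\delta_{q+1})\to0$, and $A$ has non-trivial absolutely continuous spectrum with positive probability once $W_2(P,\delta_{q+1})$ is small enough.
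\end{theorem}

Keep each edge of the $(q+1)$-regular tree independently with probability $p$. The cluster of the root is a $\UGW(P)$ tree with $P=\Bin(q+1,p)$, for which $W_1(P,\delta_{q+1})=(q+1)(1-p)$. Let $p_q$ be the supremum of those $p$ for which there is almost surely no absolutely continuous spectrum. Theorem \ref{th:UGW} gives at once the following form of \cite[Corollary 4]{B}.

\begin{corollary}\label{cor:perc}
For bond percolation on the $(q+1)$-regular tree, the singular part of the spectral measure at the root has expected mass at most $C(1-p)^{3/8}$. Hence $p_q<1$.
\end{corollary}

This singular mass is the quantity that enters the results of \cite{B} on finite graphs. Those results are proved there by independent arguments, which we do not revisit. Away from the perturbative regime, Becker and Oltman \cite{BO} have shown that there is no absolutely continuous spectrum for $p$ slightly above $1/q$. In contrast, Bordiga, Cipolloni and Salvi \cite{BCS} have shown that the \emph{expected} spectral measure has an absolutely continuous part in the whole supercritical regime.

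\section{Resolvent of Galton-Watson trees}\label{sec:proof}

\subsection{Resolvent recursion}

Let $N$ have law $P$ and let $T_1,T_2,\ldots$ be independent $\GW(P)$ trees, independent of $N$. Joining the roots of $T_1,\ldots,T_N$ to a new root produces a $\GW(P)$ tree $T$. We write $G=G_T$ and $G_k=G_{T_k}$. These random functions all have the same law. They are analytic from $\dC_+$ to $\dC_+$ and bounded in modulus by $1/\Im z$.

Besides self-adjointness, we use two classical facts. The first is Schur's complement formula (see \cite[Proposition 2.1]{Klein} or \cite{BLS}),
\begin{equation}\label{eq:schur}
G(z)=-\Big(z+\sum_{k=1}^NG_k(z)\Big)^{-1}.
\end{equation}
The second is Fatou's theorem (see \cite[Chapter 11]{Simon}): for each realization of the tree and almost every $\lambda$,
\begin{equation}\label{eq:fatou}
\lim_{\eta\downarrow0}\Im G(\lambda+i\eta)=\pi f(\lambda).
\end{equation}
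For the $q$-ary tree, \eqref{eq:schur} says that the Cauchy-Stieltjes transform $g=g(z)$ of $f_q$ satisfies
\begin{equation}\label{eq:g}
z+qg=-1/g.
\end{equation}
Taking imaginary parts gives $q\,\Im g\leq\Im g/|g|^2$, that is, $|g|^2\leq1/q$.

\subsection{A bounded linearizing coordinate}

Fix $z=\lambda+i\eta$ with $|\lambda|<2\sqrt q$ and $\eta>0$, and set
$$
c=z+(q+1)g=g-\frac1g,\qquad\psi(s)=\frac{s}{s+c},\qquad M=\frac{2q}{f_q(\lambda)}\geq4.
$$
Note that $M$ does not depend on $\eta$. We consider $\psi$ on the half-plane $H=\{s:\Im s\geq-q\,\Im g\}$, which contains every sum of at most $q$ terms of the form $w-g$ with $w\in\dC_+$.

\begin{lemma}\label{le:psi}
For $s\in H$, the following holds.
\begin{enumerate}[(i)]
\item $|\psi(s)|\leq M$ and $|1-qg^2|\geq1/M$.
\item $\psi\big(-(z+qg+s)^{-1}-g\big)=g^2\psi(s)$.
\item If $t$ and $s+t$ are also in $H$, then $|\psi(s+t)-\psi(s)-\psi(t)|\leq M|\psi(s)|\,|\psi(t)|$.
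\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $y=\eta+\Im g$. By \eqref{eq:g}, $(z+2qg)^2=z^2-4q$. Comparing real parts gives $(\eta+2q\,\Im g)^2\geq4q-\lambda^2$, whence $y\geq\pi f_q(\lambda)$. Therefore
$$
\max(|c|,|1/g|)\leq|z|+q+1\leq\eta+3q\leq(1+M/2)\,y\leq(M-1)\,y.
$$
Both $s+c$ and $z+2qg$ have imaginary part at least $y$, so
\begin{equation}\label{eq:bounds}
|\psi(s)-1|=\frac{|c|}{|s+c|}\leq M-1\qquad\hbox{and}\qquad|1-qg^2|=|g|\,|z+2qg|\geq\frac1M.
\end{equation}

(ii) By \eqref{eq:g}, the argument of $\psi$ is $r=g^2s/(1-gs)$, and $r+c=(s+c)/(1-gs)$.

(iii) We have the identity
$$
\psi(s)+\psi(t)-\psi(s+t)=\frac{st\,(s+t+2c)}{(s+c)(t+c)(s+t+c)}=\psi(s)\psi(t)\big(2-\psi(s+t)\big),
$$
and the last factor has modulus at most $M$ by \eqref{eq:bounds}.
\end{proof}

\subsection{Mean and variance}

We write $\|X\|=(\dE|X|^2)^{1/2}$ and fix a number $\alpha\geq\dP(N\neq q)$. With $z$ as above, let
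$$
U=\psi(G(z)-g),\qquad u=\|U\|,\qquad u_*=\frac1{8qM^2}.
$$
The next lemma is the main step: a weak bound on $u$ implies a strong one.

\begin{lemma}\label{le:gap}
If $u\leq u_*$, then $u\leq8M^2\sqrt\alpha$.
\end{lemma}

\begin{proof}
For $1\leq k\leq q$, let $U_k=\psi(G_k-g)$ and $S_k=\sum_{j=1}^k(G_j-g)\in H$, with $S_0=0$. The $U_k$ are independent copies of $U$, and $U_k$ is independent of $S_{k-1}$. Hence Lemma \ref{le:psi}(iii) gives
\begin{equation}\label{eq:step}
\|\psi(S_k)-\psi(S_{k-1})-U_k\|\leq Mu\,\|\psi(S_{k-1})\|.
\end{equation}
As $Mu\leq1/q$, we get $\|\psi(S_k)\|\leq(1+1/q)\|\psi(S_{k-1})\|+u$, and so $\|\psi(S_k)\|\leq3ku$. Summing \eqref{eq:step} over $k$ then yields
$$
\Big\|\psi(S_q)-\sum_{k=1}^qU_k\Big\|\leq2q^2Mu^2.
$$
By \eqref{eq:schur} and Lemma \ref{le:psi}(ii), the variables $U$ and $g^2\psi(S_q)$ coincide on the event $\{N=q\}$. Both are always bounded by $M$, so $\|U-g^2\psi(S_q)\|\leq2M\sqrt\alpha$. Since $|g|^2\leq1/q$, we arrive at
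\begin{equation}\label{eq:linear}
U=g^2\sum_{k=1}^qU_k+R,\qquad\|R\|\leq2M(qu^2+\sqrt\alpha).
\end{equation}

Let $m=\dE U$ and $\sigma=\|U-m\|$. Taking expectations in \eqref{eq:linear} gives $(1-qg^2)m=\dE R$, so $|m|\leq M\|R\|$ by Lemma \ref{le:psi}(i). Centering \eqref{eq:linear} and using independence gives
$$
\sigma\leq|g|^2\sqrt q\,\sigma+\|R\|\leq\sigma/\sqrt2+\|R\|,
$$
so $\sigma\leq4\|R\|\leq M\|R\|$. Altogether,
$$
u\leq|m|+\sigma\leq4M^2(qu^2+\sqrt\alpha)\leq u/2+4M^2\sqrt\alpha,
$$
where the last inequality uses $u\leq u_*$.
\end{proof}

\subsection{Continuity down to the real axis}

We now remove the hypothesis $u\leq u_*$ for all energies in the (possibly empty) interval
$$
I=\{\lambda:f_q(\lambda)>6q^2\alpha^{1/8}\}.
$$

\begin{proposition}\label{prop:G}
For every $z=\lambda+i\eta$ with $\lambda\in I$ and $0<\eta\leq1$,
$$
\dE\big[\,|G(z)-g(z)|\wedge1\big]\leq\frac{C\sqrt\alpha}{f_q(\lambda)^2}.
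$$
\end{proposition}

\begin{proof}
Fix $\lambda\in I$ and view $u$ as a function of $\eta\in(0,\infty)$. It is continuous, by bounded convergence. It tends to $0$ as $\eta\to\infty$, because $|U|\leq|G-g|/\eta\leq2/\eta^2$. Since $\lambda\in I$, we have
$$
\frac{8M^2\sqrt\alpha}{u_*}=\frac{2^{10}q^5\sqrt\alpha}{f_q(\lambda)^4}<1,
$$
so Lemma \ref{le:gap} shows that $u$ never takes the value $u_*$. Thus $u<u_*$ for all $\eta>0$, and the same lemma gives $u\leq8M^2\sqrt\alpha$.

Finally, $G-g=cU/(1-U)$, and $|c|\leq\eta+3q\leq4q$ for $\eta\leq1$. Distinguishing the cases $|U|\leq1/2$ and $|U|>1/2$, we get $|G-g|\wedge1\leq8q|U|$. It remains to use $\dE|U|\leq u$.
\end{proof}

\subsection{Proof of Theorem \ref{th:GW}, Corollary \ref{cor:GW} and Theorem \ref{th:UGW}}

\begin{proof}[Proof of Theorem \ref{th:GW}]
Take $\alpha=1-P(q)$ and let $J=(-2\sqrt q,2\sqrt q)$. Since $f\geq0$ and $\int f\leq1=\int f_q$,
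\begin{equation}\label{eq:scheffe}
\int|f-f_q|\,d\lambda\leq2\int_J(f_q-f)_+\,d\lambda.
\end{equation}
As $f_q\leq1$, we have $(f_q-f)_+\leq|f-f_q|\wedge1$. Let $\eta\downarrow0$ in Proposition \ref{prop:G}. By \eqref{eq:fatou}, Fubini's theorem and Fatou's lemma, for almost every $\lambda\in I$,
$$
\dE(f_q(\lambda)-f(\lambda))_+\leq\frac{C\sqrt\alpha}{f_q(\lambda)^2}\leq\frac{C\alpha^{3/8}}{f_q(\lambda)},
$$
and $1/f_q$ is integrable on $J$. On $J\setminus I$ we use $(f_q-f)_+\leq f_q\leq C\alpha^{1/8}$. This set has length at most $C\alpha^{1/4}$, because $4q-\lambda^2\leq C\alpha^{1/4}$ on it. Adding the two contributions to \eqref{eq:scheffe} proves \eqref{eq:main}.

If $W_1(P,\delta_q)$ is finite, then $P$ has finite mean and $\alpha\leq W_1(P,\delta_q)$. This gives the stated limit. Moreover $\dE\int f\geq1-C\alpha^{3/8}$, which is positive when $W_1(P,\delta_q)$ is below some $\veps(q)>0$.
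\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:GW}]
The measure $\dE\mu_T$ dominates $(\dE f)\,d\lambda$, so $\bar f\geq\dE f$ almost everywhere. This gives the second claim, and also $(f_q-\bar f)_+\leq\dE|f-f_q|$. The first claim follows from \eqref{eq:main} and from \eqref{eq:scheffe} applied to $\bar f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:UGW}]
Let $w=W_1(P,\delta_{q+1})$. We may assume $w\leq1$, since each integral is at most $2$. Then
$$
P(q+1)\geq1-w\qquad\hbox{and}\qquad\widehat P(q)\geq\frac{(q+1)(1-w)}{q+1+w}\geq1-2w.
$$
The tree $T$ is obtained by joining $N$ independent $\GW(\widehat P)$ trees to the root, where $N$ has law $P$. The law $\widehat P$ has finite mean and the edges at the root form a finite rank perturbation. Hence $A$ is essentially self-adjoint, \eqref{eq:schur} holds, and Proposition \ref{prop:G} applies to each $G_k$ with $\alpha=2w$.

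By \eqref{eq:schur} for the regular tree, the Cauchy-Stieltjes transform of $\check f_q$ is $\check g=-1/c$. We have $|c|\geq|1/g|-|g|\geq1/\sqrt2$. On the event $\{N=q+1\}$,
$$
G_T-\check g=\frac{S}{c\,(c+S)},\qquad\hbox{where}\quad S=\sum_{k=1}^{q+1}(G_k-g).
$$
Distinguishing the cases $|S|\leq1/3$ and $|S|>1/3$, we get $|G_T-\check g|\wedge1\leq4(|S|\wedge1)$ on this event. Hence, for $\lambda\in I$ and $0<\eta\leq1$,
$$
\dE\big[\,|G_T-\check g|\wedge1\big]\leq w+4(q+1)\,\dE\big[\,|G_1-g|\wedge1\big]\leq\frac{C\sqrt\alpha}{f_q(\lambda)^2}.
$$
This is the bound of Proposition \ref{prop:G} for the pair $(G_T,\check g)$. Also $\check f_q\leq6f_q$ from its formula, and $\check f_q\leq1$ since $|\check g|\leq\sqrt2$. The two proofs above therefore apply, with the same interval $I$, to $f-\check f_q$ and $\bar f-\check f_q$.
\end{proof}

\subsection{Comparison with other approaches}

The proof in \cite{B} conditions on survival and controls the finite subtrees by fractional moments averaged over the energy. Following \cite{ASW}, it then establishes the continuity of an averaged Lyapunov exponent, deduces from a refined Jensen inequality that $\Im G$ and $|G|$ concentrate, and identifies the limit by a compactness argument. None of these steps is needed above. The note \cite{JLW} shortens the Lyapunov exponent argument for the Anderson model on a regular tree, but it proves only the existence of absolutely continuous spectrum and not the convergence of densities.

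The hyperbolic proofs \cite{FHS,Keller,AB} work at fixed energy, as we do. The shortest one we know is that of Jak\v{s}i\'c and Last \cite{JL} for the Anderson model, which simplifies an argument of Drogin and Smart \cite{DS} and also starts from a variance estimate. These proofs control moments of $|G-g|^2/(\Im G\,\Im g)$. At a leaf $G=-1/z$, and this quantity diverges as $\eta\downarrow0$. To allow leaves, \cite{AB} passes to the skeleton and discards a dense set of energies close to the eigenvalues of finite trees, as proposed in \cite[Proposition 22]{B}. Because $U$ is bounded, Proposition \ref{prop:G} has no exceptional energies in $I$, although $\mu_T$ may have atoms there. On the other hand, the hyperbolic method gives results that ours does not: purity of the spectrum in the absence of leaves and, in \cite{AB}, constants which are uniform in the mean degree.

Several of our ingredients are classical. Expanding the recursion around $g$ underlies the weak disorder expansion of Miller and Derrida \cite{MD} and Klein's use of the implicit function theorem \cite{Klein}. Propagating a self-improving bound by continuity in $\eta$ is standard for local laws of random matrices, see Erd\H{o}s, Schlein and Yau \cite{ESY}. Up to a constant factor, $\psi$ is the $t$-matrix of a single impurity in the regular tree. Equivalently, $U$ is the usual linearizing (Koenigs) coordinate of the M\"obius map $G\mapsto-(z+(q-1)g+G)^{-1}$, whose fixed points are $g$ and $1/g$. What seems to be new is the observation that, in this coordinate, every nonlinear term involves two independent subtrees, so that the estimate closes at the second moment.

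\end{document}
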